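\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Overlaps can be avoided over every sequence\\ of binary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, whatever the binary alphabets $\A_1,\A_2,\dots$, the product
$\A_1\times\A_2\times\cdots$ contains an overlap-free word, and that such a word can be built online, the $n$th letter taking time $O(n)$. We also show that $\A_1\times\dots\times\A_n$ contains at least $\gamma^n$ cube-free words, where $\gamma=1.45757\ldots$ is the growth rate of the binary cube-free language. This lowers the exponent $3$ and raises the constant $1.35$ of Bui and Rosenfeld to their optimal values. Along the way we get a short proof, without a computer, of Rosenfeld's recent theorem that the Thue list number of the path is $3$.
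\end{abstract}

\section{Introduction}
For a nonempty word $u$ with first letter $a$, the words $uu$, $uua$ and $uuu$ are called a \emph{square}, an \emph{overlap} and a \emph{cube} of period $|u|$. A word is \emph{square-free}, \emph{overlap-free} or \emph{cube-free} when it has no factor of the corresponding kind. Overlap-free words are thus the words with no repetition of exponent larger than $2$, and they are cube-free. Thue constructed an infinite square-free word on three letters and an infinite overlap-free word on two letters \cite{Thue06,Thue12}.

The study of nonrepetitive colorings of graphs \cite{Alon} raised the question of whether such words survive when each position has its own alphabet. Say that a word $w_1w_2\cdots$ \emph{respects} a sequence of alphabets $(\A_i)_{i\ge1}$ if $w_i\in\A_i$ at every position $i$. Only countably many letters are involved, so we take them to be integers. Grytczuk, Przyby{\l}o and Zhu showed that squares can be avoided when all the alphabets have size $4$ \cite{GPZ}. For size $3$, Zhao and Zhu avoided the exponent $2+\epsilon$ for every $\epsilon>0$ \cite{ZZ}, and Rosenfeld avoided squares, first when only four letters are used in total \cite{R22} and very recently in general \cite{R26}. This last result, proved with the help of a computer, settles the conjecture that the Thue list number of the path is $3$.

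For alphabets of size $2$, the strongest results that we know of are due to Bui and Rosenfeld \cite{BR}. Also using a computer, they proved that there is always an infinite cube-free word, that there are at least $1.35^n$ cube-free words of length $n$, and that the $n$th letter of a solution can be found in time $O(n^3)$. We improve all three statements. Our main result is that Thue's theorem on overlaps holds for lists.

\begin{theorem}\label{thm:main}
Every sequence of binary alphabets is respected by some infinite overlap-free word.
\end{theorem}

The exponent cannot be lowered, because each word of length $4$ over $\{0,1\}$ contains a square. We derive Theorem~\ref{thm:main} from a stronger statement, in which we forbid one letter at each step and an opponent plays any other letter.

\begin{theorem}\label{thm:strategy}
There is a map $f$ from nonempty words to letters such that every infinite word with $w_{n+1}\ne f(w_1\cdots w_n)$ for all $n\ge1$ is overlap-free. The letter $f(w_1\cdots w_n)$ can be computed in time $O(n)$, a comparison of two letters counting as one operation.
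\end{theorem}

The map $f$ is defined by lexicographic comparisons. It rests on the idea behind the ``runs'' theorem of Bannai et al.\ \cite{runs}: for one of two opposite orders on the letters, a repetition has a root that is a longest Lyndon word at its position. They use this to count the repetitions of a given word. We apply it to the reversed prefixes of a word under construction, which assigns to each potential repetition its own moment at which to be broken.

Our second result concerns the number of solutions. Let $c(n)$ be the number of cube-free words in $\{0,1\}^n$ and let $\gamma=\lim c(n)^{1/n}$. Shur proved that $1.4575<\gamma<1.4576$; more precisely, his bounds round to $1.4575732$ and $1.4575773$ \cite{Shur09,Shur10}.

\begin{theorem}\label{thm:growth}
Let $\A_1,\dots,\A_n$ be binary alphabets. Then $\A_1\times\dots\times\A_n$ contains at least $\gamma^n$ cube-free words.
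\end{theorem}

Equal alphabets show that no larger constant works. So they are the worst case for the growth rate, as Rosenfeld suspected for the analogous problem on squares \cite{R22}. The proof is a weighted count, in the line of \cite{Kolpakov,Shur09,R22,BR}. Those works take their weights from an automaton that forbids the short repetitions, and they lose a little of the growth rate when the long ones are put back. Our weights account exactly for all the cubes on two letters. The other cubes are paid for by the gain that occurs whenever a third letter appears. Apart from Shur's estimate of $\gamma$, all the computations are done by hand.

Section~\ref{sec:lyndon} contains the lemma on Lyndon words and its consequence for squares. Theorems~\ref{thm:main} and~\ref{thm:strategy} are proved in Section~\ref{sec:overlap}, and Theorem~\ref{thm:growth} in Section~\ref{sec:growth}. Section~\ref{sec:questions} states what remains open.

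\section{Locating repetitions with Lyndon words}\label{sec:lyndon}
A nonempty word is \emph{primitive} if it is not a power of a shorter word. The conjugates (cyclic shifts) of a primitive word are pairwise distinct, and the lexicographically smallest one is called a \emph{Lyndon word}. We use one standard fact: a Lyndon word is smaller than each of its nonempty proper suffixes \cite[Chapter~5]{Lothaire}.

Let $z=z_1z_2\cdots$ be a word over a totally ordered set, and let $\#$ be a new letter, smaller than all the others. For $k\ge0$, put
\[
R_k=z_kz_{k-1}\cdots z_1\#.
\]
None of these words is a prefix of another, so reversing the order on the letters (including $\#$) reverses the lexicographic order on the $R_k$. We define
\[
\pi(k)=\max\{s:\ 0\le s\le k-2\text{ and $R_k$ lies between $R_s$ and $R_{s+1}$}\},
\]
where ``between'' allows either order, and we leave $\pi(k)$ undefined if the set is empty. Informally, $\pi(k)$ is the last time that the sequence $R_0,R_1,\dots$ jumped over the value $R_k$. It depends only on $z_1\cdots z_k$.

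\begin{lemma}\label{lem:crossing}
Let $i\ge0$ and $q\ge2$. Suppose that $z_{i+1}\cdots z_{i+2q-1}$ has period $q$ and that $v=z_{i+1}\cdots z_{i+q}$ is primitive. Then there is an index $k$ with $i+q\le k\le i+2q-1$ such that
\begin{itemize}
\item $\pi(k)=k-q$,
\item $z_k$ is the smallest letter of $v$ if $R_i<R_{i+q}$, and the largest letter of $v$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
Reversing the order does not change $\pi$, so we may assume that $R_i<R_{i+q}$. For $i+q\le k\le i+2q-1$, the words $R_{k-q}$ and $R_k$ are obtained by writing the same word in front of $R_i$ and $R_{i+q}$. Hence $R_{k-q}<R_k$.

As $k$ runs over these $q$ values, the prefix $L_k=z_k\cdots z_{k-q+1}$ of $R_k$ runs over the conjugates of the reversal of $v$. Choose $k$ so that $L_k$ is a Lyndon word. Then $z_k$ is the smallest letter of $v$. For $k-q<j<k$, the word $R_j$ starts with a nonempty proper suffix of $L_k$. This suffix is larger and shorter than $L_k$, so $R_j>R_k$. Therefore $R_{k-q}<R_k<R_{k-q+1}$, and $R_k$ does not lie between $R_s$ and $R_{s+1}$ for any $s$ with $k-q<s\le k-2$. That is, $\pi(k)=k-q$.
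\end{proof}

\begin{corollary}\label{cor:square}
Suppose that $z_{k+1}\ne z_k$ for all $k\ge1$, and that $z_{k+1}\ne z_{\pi(k)+1}$ whenever $\pi(k)$ is defined. Then $z$ is square-free.
\end{corollary}
\begin{proof}
Otherwise, let $z_{i+1}\cdots z_{i+2q}=vv$ be a shortest square. Then $v$ is primitive and $q\ge2$. The index $k$ given by Lemma~\ref{lem:crossing} satisfies $z_{k+1}=z_{k+1-q}=z_{\pi(k)+1}$, a contradiction.
\end{proof}

At most two letters are excluded at each step. So Corollary~\ref{cor:square} already shows that every sequence of ternary alphabets is respected by an infinite square-free word, even if the alphabets are revealed one at a time. This statement is due to Rosenfeld \cite{R26}, and only the proof is new. His method also gives exponentially many such words, which Corollary~\ref{cor:square} does not.

\section{A linear-time rule to construct overlap-free words}\label{sec:overlap}
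With binary alphabets we can forbid only one letter at each step, while Corollary~\ref{cor:square} needs two. We therefore apply it to a coding of the word in which consecutive letters are automatically distinct.

Cut a word $w=w_1w_2\cdots$ into maximal \emph{blocks} of equal letters, numbered from $0$. Let $t_j$ be the first position of block $j$, let $y_j=w_{t_j}$ be its letter, and let $m_j=t_{j+1}-t_j$ be its length. For $j\ge1$, put
\[
z_j=\bigl(y_j,\ y_{j-1},\ m_{j-1}\sgn(y_j-y_{j-1})\bigr).
\]
We order these triples lexicographically, and from now on $R_k$ and $\pi$ refer to the word $z=z_1z_2\cdots$. The sign in the third coordinate will be used in the last step of the proof. Since $z_1\cdots z_k$ is determined by $w_1\cdots w_{t_k}$, we can define
\[
f(w_1\cdots w_n)=
\begin{cases}
w_{t_{\pi(k)}+1}&\text{if $n=t_k$ for some $k$ and $\pi(k)$ is defined},\\
w_n&\text{otherwise}.
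\end{cases}
\]

\begin{lemma}\label{lem:code}
If $w$ is infinite and $w_{n+1}\ne f(w_1\cdots w_n)$ for all $n\ge1$, then every block of $w$ has length $1$ or $2$, and $z$ is square-free.
\end{lemma}
\begin{proof}
If $w_{n-1}=w_n$, then $n$ does not start a block, so $w_{n+1}\ne w_n$. This proves the first claim. For the second we check the hypotheses of Corollary~\ref{cor:square}. We have $z_{k+1}\ne z_k$ because $y_{k+1}\ne y_k$. If $z_{k+1}=z_{s+1}$, then $y_k=y_s$, $m_k=m_s$ and $y_{k+1}=y_{s+1}$, and thus $w_{t_k+1}=w_{t_s+1}$. The definition of $f$ rules this out for $s=\pi(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strategy}]
Let $w$ be as in Lemma~\ref{lem:code}, and suppose that it contains an overlap $w_r\cdots w_{r+2p}$ of period $p$. Take $p$ minimal. Then $p\ge2$, and the factors of length $p$ of this overlap are primitive.

Let $i$ be the block that contains position $r$, and let $q$ be the number of blocks that start in $(r,r+p]$. Since $w_r\cdots w_{r+p}$ is not constant and $w_r=w_{r+p}$, we have $q\ge2$. A position $t\in(r,r+p]$ starts a block if and only if $t+p$ does. So the positions $r+p$ and $r+2p$ lie in the blocks $i+q$ and $i+2q$, and
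\begin{align*}
t_{j+q}&=t_j+p &&\text{for } i+1\le j\le i+q,\\
y_{j+q}&=y_j &&\text{for } i\le j\le i+q,\\
m_{j+q}&=m_j &&\text{for } i+1\le j\le i+q-1.
\end{align*}
It follows that $z_{i+2}\cdots z_{i+2q}$ has period $q$. The word $v=z_{i+2}\cdots z_{i+q+1}$ records the letters and the lengths of the blocks $i+1,\dots,i+q$. These blocks form a factor of length $p$ of the overlap, so $v$ is primitive.

Lemma~\ref{lem:crossing}, applied with $i+1$ in place of $i$, gives an index $k$ with $i+q+1\le k\le i+2q$ and $\pi(k)=k-q$. In particular $t_{\pi(k)}=t_k-p$. If $t_k<r+2p$, then
\[
w_{t_k+1}=w_{t_k+1-p}=f(w_1\cdots w_{t_k}),
\]
which is excluded. Hence $t_k=r+2p$, so that $k=i+2q$ and $t_{i+q}=r+p$. This gives $m_{i+q}=t_{i+1}-r\le m_i$. If equality held, then $z_{i+1}\cdots z_{i+2q}$ would be a square, against Lemma~\ref{lem:code}. Thus $m_i=2$ and $m_{i+q}=1$.

Put $a=y_i=y_{i+q}=y_k$, $b=y_{i+1}=y_{i+q+1}$ and $e=\sgn(b-a)$. Then
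\[
z_{i+1}=(b,a,2e),\qquad z_{i+q+1}=(b,a,e),
\]
and the first coordinate of $z_k$ is $a$. If $b<a$, then $z_{i+1}<z_{i+q+1}<z_k$. The first inequality gives $R_{i+1}<R_{i+q+1}$, so $z_k$ is the smallest letter of $v$ by Lemma~\ref{lem:crossing}. This contradicts the second inequality, as $z_{i+q+1}$ is a letter of $v$. If $b>a$, then $z_{i+1}>z_{i+q+1}>z_k$, while $z_k$ must be the largest letter of $v$, which is again a contradiction. So $w$ is overlap-free.

To compute $f(w_1\cdots w_n)$, it is enough to compare $R_k$ with $R_0,\dots,R_{k-1}$, which are its suffixes. The $Z$-algorithm finds in linear time the longest common prefix of a word with each of its suffixes \cite[Chapter~1]{Gusfield}, and this settles all the comparisons in time $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any $w_1\in\A_1$, and then $w_{n+1}\in\A_{n+1}\setminus\{f(w_1\cdots w_n)\}$ for $n=1,2,\dots$.
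\end{proof}

\section{Cube-free words grow at least at the binary rate}\label{sec:growth}
We now turn to Theorem~\ref{thm:growth}. Let $x=1/\gamma$. All the numerical inequalities in this section follow from
\[
0.686<x<0.6862,
\]
which is a consequence of Shur's bounds. We begin with a weight that measures how well a binary word can be extended.

\begin{lemma}\label{lem:h}
There is a function $h:\{0,1\}^*\to[0,\infty)$, invariant under the exchange of $0$ and $1$ and vanishing on the words that contain a cube, such that $h(01)=1$ and, for all $u$ and $v$,
\[
h(u)=x\bigl(h(u0)+h(u1)\bigr),\qquad h(vu)\le h(u).
\]
\end{lemma}
\begin{proof}
For $0<r<x$, let $G_r(u)$ be the sum of $r^{|v|}$ over the binary words $v$ such that $uv$ is cube-free. This sum is finite, and $G_r(vu)\le G_r(u)$. If $u$ is cube-free, then $G_r(u)=1+rG_r(u0)+rG_r(u1)$. Since $G_r(00)=1+rG_r(001)\le1+G_r(01)$, the empty word $\varepsilon$ satisfies $G_r(\varepsilon)\le5+4G_r(01)$. By Fekete's lemma $c(n)\ge\gamma^n$, so $G_r(\varepsilon)\to\infty$ as $r\to x$. Therefore $G_r(01)\to\infty$, and the ratios $G_r(u)/G_r(01)$ are bounded. Take for $h$ their pointwise limit along a suitable sequence $r\to x$.
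\end{proof}

\begin{lemma}\label{lem:values}
We have $h(010)\le0.86$ and $h(001)\ge0.88$. Moreover, both $h(01001)$ and $h(011001)$ are at most $h(001)-0.04$.
\end{lemma}
\begin{proof}
We name six values after the lengths of the inner blocks of the word:
\begin{gather*}
h_1=h(010),\qquad h_2=h(0110),\\
h_{11}=h(0101),\qquad h_{12}=h(01001),\qquad h_{21}=h(01101),\qquad h_{22}=h(011001).
\end{gather*}
If $u$ ends with $ab$, where $a\neq b$, then $h(u)=xh(ua)+x^2h(uba)$. Thus
\[
1=xh_1+x^2h_2,\qquad h_1=xh_{11}+x^2h_{12},\qquad h_2=xh_{21}+x^2h_{22}.
\]
We expand further in the same way, use that $h$ vanishes on $(01)^3$, $(010)^3$ and $(0110)^3$, and then pass to suffixes:
\begin{align*}
h_{11}&=x^2h(010110)+x^3h(0101001)\le(x^2+x^3)h_{12},\\
h_{12}&=x^2h(0100101)+x^2h(0100110)+x^5h(0100100110)\le x^2h_{11}+(x^2+x^5)h_{22},\\
h_{22}&=xh(0110010)+x^3h(011001101)+x^5h(01100110010)\le(x+x^3+x^5)h_{21}.
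\end{align*}
The first line gives $h_{11}\le0.794h_{12}$. The second then gives $h_{12}\le0.374h_{12}+0.624h_{22}$, so $h_{12}\le h_{22}$. The third gives $h_{22}\le1.162h_{21}$, so $h_2\ge1.06h_{22}$. Hence $h_1\le1.016h_{22}\le0.96h_2$, and
\[
1.17h_1\le xh_1+x^2h_2=1\le1.13h_2 .
\]
We conclude that $h_1\le0.86$, that $h_2\ge0.88$, and that $h_2-h_{22}\ge0.88(1-1/1.06)>0.04$. Finally, $h(001)=h(110)\ge h_2$.
\end{proof}

By symmetry, $h$ makes sense for words over any two letters. Fix an infinite sequence of binary alphabets $(\A_i)_{i\ge1}$ and two distinct letters $w_1\in\A_1$ and $w_2\in\A_2$. Let $\C$ be the set of finite cube-free words that start with $w_1w_2$ and respect $(\A_i)_{i\ge1}$. The \emph{children} of $w\in\C$ are the two words $wc$ with $c\in\A_{|w|+1}$.

For a word $w$ with at least two distinct letters, let $\sigma(w)$ be its longest suffix with exactly two distinct letters. Let $\phi(w)$ be $1$, $x$ or $0$ according to whether the last block of $w$ has length $1$, $2$ or more. For a word $u$ with exactly two distinct letters, put
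\[
\nu(u)=h(u)-0.36\,\phi(u)\,x^{2|u|}.
\]
The subtracted term will provide for the cubes on three or more letters. We also need a small correction that depends on the next alphabet. Writing $b$ for the last letter of $\sigma(w)$ and $a$ for its other letter, we set
\[
\delta(w)=
\begin{cases}
\phantom{-}0.03&\text{if $\sigma(w)\in\{bab,bbab\}$ and $\A_{|w|+1}\cap\{a,b\}=\{a\}$},\\
-0.03&\text{if $\sigma(w)\in\{abb,aabb\}$ and $\A_{|w|+1}\cap\{a,b\}=\{b\}$},\\
\phantom{-}0&\text{otherwise}.
\end{cases}
\]
The \emph{weight} of $w$ is $\omega(w)=\nu(\sigma(w))+\delta(w)$. We have $h(\sigma(w))\le\phi(w)$, because $h(01)=1$ and $h(011)=xh(0110)\le x$. When $\delta(w)>0$, we even have $h(\sigma(w))\le0.86$. Therefore
\begin{equation}\label{eq:upper}
\omega(w)\le\phi(w)\le1,\qquad\text{and}\qquad\omega(w)\le0\ \text{ if $\sigma(w)$ contains a cube}.
\end{equation}

For $w\in\C$, let $P(w)$ consist of all the integers $p\ge|\sigma(w)|+2$, together with $|\sigma(w)|+1$ if $\A_{|w|+1}$ is not the set of letters of $\sigma(w)$. Put
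\[
\chi(w)=0.38\,\phi(w)\sum_{p\in P(w)}x^{2p}.
\]
The next lemma says that the weight grows at rate $\gamma$ with a surplus of $\chi(w)$.

\begin{lemma}\label{lem:step}
For every $w\in\C$,
\[
x\sum_{c\in\A_{|w|+1}}\omega(wc)\ge\omega(w)+\chi(w).
\]
\end{lemma}
\begin{proof}
Let $\A=\A_{|w|+1}$, $u=\sigma(w)$ and $\ell=|u|$. Let $b$ be the last letter of $u$ and $a$ its other letter. We have $\phi(ua)+\phi(ub)\le(1+x)\phi(u)$ and $0.36(1-x^3-x^4)>0.16>0.38x^4/(1-x^2)$. By Lemma~\ref{lem:h},
\[
x\bigl(\nu(ua)+\nu(ub)\bigr)-\nu(u)\ge0.36(1-x^3-x^4)\phi(u)x^{2\ell}\ge0.38\,\phi(w)\sum_{p\ge\ell+2}x^{2p}.
\]
Put $D=\sum_{c\in\A}\omega(wc)-\nu(ua)-\nu(ub)$. It remains to prove that $D\ge0$ if $\A=\{a,b\}$ (in which case $\delta(w)=0$), and otherwise that
\begin{equation}\label{eq:goal}
D\ge\delta(w)/x+0.38\,\phi(w)x^{2\ell+1}.
\end{equation}

We first record the weights of the possible children. We have $\omega(wa)\ge\nu(ua)$ and $\omega(wb)\ge\nu(ub)-0.03$. For a letter $c\notin\{a,b\}$, there are two possibilities.
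\begin{itemize}
\item If $u$ ends with $ab$, then $\sigma(wc)=bc$ and $\omega(wc)=1-0.36x^4>0.92$. In this case $h(ua)\le h(010)\le0.86$.
\item If $u$ ends with $abb$, then $\sigma(wc)=bbc$ and $\omega(wc)=h(001)-0.36x^6>0.84$. In this case $h(ua)\le h(001)$ and $\omega(wb)=\nu(ub)=0$.
\end{itemize}

\emph{Case 1: $\A=\{a,b\}$.} Here $D=\delta(wa)+\delta(wb)$ and $\delta(wa)\ge0$. If $\delta(wb)<0$, then $u\in\{ab,aab\}$ and $\A_{|w|+2}$ contains $b$ but not $a$. Then $\sigma(wa)\in\{aba,aaba\}$ and $\delta(wa)=0.03$. So $D\ge0$.

\emph{Case 2: $u$ ends with $ab$ and $\A=\{b,c\}$ with $c\ne a$.} Here $\delta(w)=0$ and
\[
D\ge0.92-0.03-\nu(ua)\ge0.03+0.36x^{2\ell+2}.
\]
Since $(0.38-0.36x)x^{2\ell+1}\le(0.38-0.36x)x^5<0.03$, inequality~\eqref{eq:goal} holds.

\emph{Case 3: $u$ ends with $ab$ and $b\notin\A$.} One child has weight at least $0.92$ and the other has weight at least $\nu(ua)$. As $\nu(ub)\le x$, we get $D\ge0.23$. The right-hand side of~\eqref{eq:goal} is at most $0.03/x+0.38x^5<0.11$.

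\emph{Case 4: $u$ ends with $abb$ and $\A=\{b,c\}$ with $c\ne a$.} Here
\[
D=h(001)-h(ua)-0.36x^6+0.36x^{2\ell+2}.
\]
We have $\phi(w)=x$, $\ell\ge3$ and $0.36x^6+0.02x^8<0.04$. So it is enough to show that
\[
h(001)-h(ua)\ge0.04+\delta(w)/x.
\]
If $u\in\{abb,aabb\}$, then $\delta(w)=-0.03$ and the right-hand side is negative. Otherwise $\delta(w)=0$, and $u$, being cube-free, ends with $babb$ or $baabb$. Then $h(ua)$ is at most $h(01001)$ or $h(011001)$, and Lemma~\ref{lem:values} applies.

\emph{Case 5: $u$ ends with $abb$ and $b\notin\A$.} One child has weight at least $0.84$ and the other has weight at least $\nu(ua)-0.04$. So $D\ge0.8$, while $\delta(w)=0$, and~\eqref{eq:goal} holds.
\end{proof}

Call a child $W$ of a word of $\C$ \emph{lost} if $W$ contains a cube but $\sigma(W)$ does not. We now show that the surplus covers the weight of the lost words.

\begin{lemma}\label{lem:lost}
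For every $n$,
\[
\sum_{\substack{W\text{ lost}\\|W|\le n}}x^{|W|}\phi(W)\le\sum_{\substack{w\in\C\\|w|<n}}x^{|w|}\chi(w).
\]
\end{lemma}
\begin{proof}
A lost word $W$ ends with a cube $yyy$ such that $y$ has at least three distinct letters. Choose such a cube and let $p=|y|\ge3$. For $0\le i<2p$, let $W_i\in\C$ be the prefix of $W$ of length $|W|-2p+i$. We make three observations.

First, $p\in P(W_i)$. Indeed, the last $p$ letters of $W_i$ form a conjugate of $y$, so $p>|\sigma(W_i)|$. If $p=|\sigma(W_i)|+1$, then the first letter of this conjugate does not occur in $\sigma(W_i)$. This letter also follows $W_i$ in $W$, so it belongs to $\A_{|W_i|+1}$.

Second, the pair $(W_i,p)$ determines $W$. Starting from $W_i$, we recover $W$ by repeatedly appending the letter that stands $p$ positions earlier, until a cube first appears.

Third, writing $\phi_i=\phi(W_i)$, we have $\phi(W)=\phi_0$ and
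\begin{equation}\label{eq:chain}
\phi_0\le0.38\sum_{i=0}^{2p-1}x^i\phi_i.
\end{equation}
The equality holds because $W$ and $W_0$ both end with $y$. For the inequality, note that each $\phi_i$ is $1$ or $x$ and that no two consecutive ones are equal to $x$. Hence $\phi_i+x\phi_{i+1}\ge2x$. If $\phi_0=x$, the sum is therefore at least $2(1+x^2+x^4)\phi_0>3\phi_0$. If $\phi_0=1$ and $p\ge4$, it is at least $1+2x^2+2x^4+2x^6+x^8>2.64$. If $p=3$, all the $\phi_i$ equal $1$ and the sum is $1+x+\dots+x^5>2.8$. As $0.38\times2.64>1$, this proves~\eqref{eq:chain}.

Multiplying~\eqref{eq:chain} by $x^{|W|}$ gives
\[
x^{|W|}\phi(W)\le\sum_{i=0}^{2p-1}x^{|W_i|}\cdot0.38\,\phi(W_i)\,x^{2p}.
\]
By the first observation, each term on the right is one of the terms of $x^{|W_i|}\chi(W_i)$. By the second, no term is used for two different lost words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
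For $n\ge2$, let $C_n$ be the set of words of length $n$ in $\C$, and let $H_n=x^n\sum_{w\in C_n}\omega(w)$. A child of a word of $C_n$ either belongs to $C_{n+1}$, or is lost, or has weight at most $0$ by~\eqref{eq:upper}. So Lemma~\ref{lem:step} and~\eqref{eq:upper} give
\[
H_{n+1}\ge H_n+\sum_{w\in C_n}x^n\chi(w)-\sum_{\substack{W\text{ lost}\\|W|=n+1}}x^{n+1}\phi(W).
\]
Adding these inequalities and applying Lemma~\ref{lem:lost}, we obtain $H_n\ge H_2>0.92x^2>0.4$. Since all the weights are at most $1$, it follows that $|C_n|\ge0.4\gamma^n$ for all $n\ge2$. This holds for every sequence of binary alphabets.

To remove the constant, let $N$ be the number of cube-free words in $\A_1\times\dots\times\A_n$, and apply the bound to the periodic sequence that repeats $\A_1,\dots,\A_n$. A cube-free word of length $kn$ that respects this sequence is a concatenation of $k$ of the words counted by $N$. Thus $N^k\ge0.4\gamma^{kn}$ for all $k\ge2$, and $N\ge\gamma^n$.
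\end{proof}

\section{Remaining questions}\label{sec:questions}
Theorem~\ref{thm:growth} determines the worst growth rate, but not the worst count for a given length. Our argument does not give the latter, because $h$ only describes extensions whose length tends to infinity.

\begin{question}
For binary alphabets $\A_1,\dots,\A_n$, does $\A_1\times\dots\times\A_n$ always contain at least $c(n)$ cube-free words?
\end{question}

There is also a gap between our two results. Over $\{0,1\}$, the words with no repetition of exponent larger than $\alpha$ are exponentially many exactly when $\alpha\ge7/3$ \cite{KS}. For arbitrary binary alphabets, Theorem~\ref{thm:main} gives existence for all $\alpha\ge2$, whereas Theorem~\ref{thm:growth} only counts cube-free words.

\begin{question}
Is every sequence of binary alphabets respected by exponentially many words with no repetition of exponent larger than $7/3$?
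\end{question}

\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon, J.~Grytczuk, M.~Ha{\l}uszczak and O.~Riordan. Nonrepetitive colorings of graphs. \emph{Random Structures Algorithms}, 21:336--346, 2002.

\bibitem{runs} H.~Bannai, T.~I, S.~Inenaga, Y.~Nakashima, M.~Takeda and K.~Tsuruta. The ``runs'' theorem. \emph{SIAM J. Comput.}, 46:1501--1514, 2017.

\bibitem{BR} V.~Bui and M.~Rosenfeld. There exist infinite cube-free words over any sequence of binary alphabets. arXiv:2512.03670, 2025.

\bibitem{GPZ} J.~Grytczuk, J.~Przyby{\l}o and X.~Zhu. Nonrepetitive list colourings of paths. \emph{Random Structures Algorithms}, 38:162--173, 2011.

\bibitem{Gusfield} D.~Gusfield. \emph{Algorithms on Strings, Trees, and Sequences}. Cambridge University Press, 1997.

\bibitem{KS} J.~Karhum\"aki and J.~Shallit. Polynomial versus exponential growth in repetition-free binary words. \emph{J. Combin. Theory Ser. A}, 105:335--347, 2004.

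\bibitem{Kolpakov} R.~Kolpakov. Efficient lower bounds on the number of repetition-free words. \emph{J. Integer Seq.}, 10, 2007.

\bibitem{Lothaire} M.~Lothaire. \emph{Combinatorics on Words}. Addison-Wesley, 1983.

\bibitem{R22} M.~Rosenfeld. Avoiding squares over words with lists of size three amongst four symbols. \emph{Math. Comp.}, 91, 2022. arXiv:2104.09965.

\bibitem{R26} M.~Rosenfeld. Avoiding squares over words with lists of size three. arXiv:2611.26768, 2026.

\bibitem{Shur09} A.~M.~Shur. Two-sided bounds for the growth rates of power-free languages. In \emph{Developments in Language Theory}, LNCS 5583, 2009.

\bibitem{Shur10} A.~M.~Shur. Numerical values of the growth rates of power-free languages. arXiv:1009.4415, 2010.

\bibitem{Thue06} A.~Thue. \"Uber unendliche Zeichenreihen. \emph{Norske Vid. Selsk. Skr. Mat. Nat. Kl.}, 7:1--22, 1906.

\bibitem{Thue12} A.~Thue. \"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen. \emph{Norske Vid. Selsk. Skr. Mat. Nat. Kl.}, 1:1--67, 1912.

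\bibitem{ZZ} H.~Zhao and X.~Zhu. $(2+\epsilon)$-nonrepetitive list colouring of paths. \emph{Graphs Combin.}, 32, 2016.
\end{thebibliography}

\end{document}
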